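\documentclass[preprint,amsmath,amssymb]{revtex4}

\def\e{\mathrm{e}}
\newcommand{\z}{\hat{z}}

\begin{document}

\title{Optimal rates for the dynamical quantum Zeno effect in quantum decision theory with cognitive dissonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that frequent, unreported evaluations of an intention to act can freeze an opinion through the belief-action entanglement model. The supporting derivation treats one evaluation and neglects cognitive dissonance. We treat $N$ evaluations and every dissonance strength $\gamma>0$. Repeating a fixed evaluation never freezes the opinion, whatever the payoffs and the deliberation time. Freezing is nevertheless possible if the evaluations are adapted to $N$, and we find its optimal rate. For steady evidence, the smallest attainable probability of opinion change is of order $N^{-1/2}$ when all evaluations have the same parameters, and of order $N^{-1}$ when they may differ. For evidence of irregular strength the two orders are $1$ and $N^{-1/2}$. The lower bounds follow from energy conservation during deliberation, and explicit protocols match them up to constant factors.
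\end{abstract}

\maketitle

\section{Introduction}

A quantum transition can be inhibited by observing it often. This is the quantum Zeno effect (QZE) of B. Misra and E. C. G. Sudarshan \cite{mis}. After the experiment of W. M. Itano et al. \cite{Itano}, it became clear that the effect requires no collapse of the state \cite{Bal,Pas}. Repeated entanglement with auxiliary systems is enough, even if each of them acquires only partial information \cite{Per}.

The mathematical theory now covers general operations. D. Burgarth et al. \cite{Bur} showed that a fixed cycle of quantum operations, applied $N$ times during an evolution, produces a limiting dynamics with error $O(1/N)$. The limit is determined by the eigenspaces of the cycle whose eigenvalues have modulus one. Time-dependent evolutions, infinite dimensions and optimal convergence rates are treated in \cite{MW,MR,Sal}, weak measurements in \cite{Dom}, and a spectral criterion for the Zeno response in \cite{Chen}. In these works the measuring operation is given in advance. Measurements of finite duration are studied in \cite{Rus,Lay}. In particular, D. Layden et al. \cite{Lay} keep the Hamiltonian of a qubit switched on while it is measured, and tune the cycle so that it has fixed points for a known free evolution.

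The QZE entered decision theory with the experiment of J. M. Yearsley and E. M. Pothos \cite{zeno}. Participants who initially thought a suspect innocent changed their minds more slowly when they had to report intermediate judgments. R. Rossi Jr. \cite{Rossi} proposed a dynamical version, in which the participants only deliberate about an action related to their belief. He described the deliberation by the belief-action entanglement (BAE) model of E. M. Pothos and J. R. Busemeyer \cite{BAE}. That model contains a parameter $\gamma$ for cognitive dissonance, the tendency to adjust beliefs to actions. In \cite{Rossi} the slowdown caused by one evaluation is derived for $\gamma=0$, a value acknowledged there to be unrealistic. The case $\gamma\neq0$ is illustrated numerically for one evaluation, and the QZE is expected to follow by repetition.

The present paper determines when, and how fast, a sequence of evaluations freezes an opinion for $\gamma>0$. We find that repetition of a fixed evaluation always fails. We then construct protocols that succeed for every $\gamma$, and prove that their dependence on $N$ cannot be improved. The general theorems above do not give these results. Here a successful evaluation must act ever more weakly on the belief as $N$ grows, and in three of the four cases we consider the usual rate $1/N$ is unattainable. To our knowledge, neither the freezing for $\gamma>0$ nor these optimal rates have been obtained before.

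Several of our tools are well known. The obstruction is a conservation law argument of the Wigner-Araki-Yanase type \cite{WAY,Oza,Moh}. The protocols use quantum recurrence \cite{Boc}, the echo principle \cite{Hahn}, symmetric operator splitting \cite{Str}, and inhibition by unitary kicks \cite{FLP}.

Section II describes the evidence. Section III derives the properties of a single evaluation. Section IV states and proves the main result.

\section{The Free Evolution of the Belief}

As in \cite{zeno,Rossi}, the belief is a two-level subsystem $b$, with $|0\rangle$ for ``innocent'' and $|1\rangle$ for ``guilty''. Its initial state is $|0\rangle$. We write $X,Y,Z$ for the Pauli matrices. The $n$th of $N$ pieces of evidence acts as
\begin{equation}
E_n=\e^{-iB_nX},\qquad 0\le B_n\le B/N,
\end{equation}
where $0<B\le\pi/2$ is fixed. Without evaluations the final probability of ``guilty'' is $\sin^2(\sum_nB_n)$, which can be as large as $\sin^2B$.

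We consider two classes of evidence. It is \emph{steady} if all $B_n$ have one common value in $[0,B/N]$. It is \emph{irregular} if each $B_n$ may take any value in that interval.

We also describe the belief by its Bloch vector $r$. The initial vector is $\z$, the probability of ``guilty'' is $P=(1-r\cdot\z)/2$, and $E_n$ acts as a rotation $R_n$ by the angle $2B_n$ about the $x$ axis.

\section{The Interaction with an Action Subsystem}

An evaluation couples $b$ to a two-level action subsystem $a$, prepared in $|0\rangle$. It is specified by two real payoff differences $\mu_0,\mu_1$ and a deliberation time $t\ge0$. The evolution is $U=U(t)=\e^{-itH}$. In blocks labelled by the belief, the BAE Hamiltonian \cite{BAE} is
\begin{equation}
H=\begin{pmatrix}A_0&-gI\\-gI&A_1\end{pmatrix},\qquad
\begin{aligned}A_0&=(c_0-g)Z+s_0X,\\ A_1&=(c_1+g)Z+s_1X,\end{aligned}
\label{H}
\end{equation}
where $g=\gamma/\sqrt2>0$, $s_k=(1+\mu_k^2)^{-1/2}$ and $c_k=\mu_ks_k$. This is the operator $H_\alpha+H_\beta$ of \cite{Rossi}, with the $(1,2)$ entry of $H_\alpha$ set equal to the $(2,1)$ entry, as Hermiticity requires.

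\subsection{Spectrum and revivals}

Let $c_\pm=(c_0\pm c_1)/2$ and $s_+=(s_0+s_1)/2$. Squaring (\ref{H}) gives
\begin{equation}
H^2=1+\gamma^2-2gc_--2gK,\qquad K=c_+Z\otimes I+X\otimes(c_+Z+s_+X).
\label{H2}
\end{equation}
The two terms of $K$ anticommute, so $K^2=2c_+^2+s_+^2$. The eigenvalues of $H$ therefore belong to $\{\pm\lambda_+,\pm\lambda_-\}$, with $\lambda_+>\lambda_-\ge0$ and
\begin{equation}
\lambda_\pm^2=1+\gamma^2-2gc_-\pm2g\sqrt{2c_+^2+s_+^2}.
\label{spec}
\end{equation}

If $\lambda_-/\lambda_+$ is rational, there is a \emph{revival time} $T>0$ with $\lambda_\pm T\in2\pi\mathbb{Z}$. Then $U(T)=I$ and
\begin{equation}
U(T-h)=\e^{ihH}.
\label{rev}
\end{equation}
A deliberation stopped just before the revival thus acts like one of negative duration.

Revivals exist for every $\gamma$. For equal payoffs $\mu_0=\mu_1=\mu>0$, write $c_k=c$ and $s_k=s$. Then $\lambda_\pm^2=1+\gamma^2\pm2g\sqrt{1+c^2}$, which is positive because $2g\sqrt{1+c^2}<2\gamma$. Moreover
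\begin{equation}
\frac{d\lambda_+}{d\mu}>0>\frac{d\lambda_-}{d\mu}.
\label{mono}
\end{equation}
We can therefore fix $\mu_*>0$ at which the ratio is rational. We call its revival time $T_*$. The function $\lambda_-^2/\lambda_+^2$ is real analytic in $(\mu_0,\mu_1)$ and is not constant, so it is constant on no open disc. By the intermediate value theorem, the payoffs that have a revival are dense in the plane. For the value $\gamma=2.09$ used in \cite{Rossi}, equation (\ref{spec}) gives $\lambda_+=2\lambda_-$ at $\mu_*\approx0.48$, with $T_*\approx4.3$. The same ratio occurs at $\mu_0\approx0.31$, $\mu_1=0$, with $T\approx4.5$.

For arbitrary payoffs, Dirichlet's approximation theorem gives an integer $1\le j\le N$ such that $j\lambda_-/\lambda_+$ lies within $1/N$ of an integer. With $T=2\pi j/\lambda_+$, equation (\ref{rev}) then holds with an error of at most $2\pi/N$ in operator norm.

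\subsection{The disturbance of the belief}

Denote the blocks of $U$ by $U_{kl}$. Consider the matrices of the form
\[
\begin{pmatrix}\mathsf{q}_1&i\mathsf{q}_2\\ i\mathsf{q}_3&\mathsf{q}_4\end{pmatrix},
\]
where each $\mathsf{q}_j$ is a quaternion, that is, a real linear combination of $I,iX,iY,iZ$. They form a real algebra that contains $-iH$, and hence $U$. Every quaternion is a nonnegative multiple of a unitary matrix, so each $U_{kl}$ is such a multiple too. Unitarity of $U$ then gives
\begin{equation}
\|U_{10}\|=\|U_{01}\|=\epsilon,\qquad\|U_{00}\|=\|U_{11}\|=\sqrt{1-\epsilon^2}
\label{eps}
\end{equation}
for some $\epsilon\in[0,1]$. The evaluation reverses either definite belief with probability $\epsilon^2$.

Energy is conserved during the deliberation: $UH=HU$. The lower left block of this identity reads $g(U_{00}-U_{11})=A_1U_{10}-U_{10}A_0$. Since $\|A_k\|\le1+g$, we obtain
\begin{equation}
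\|U_{00}-U_{11}\|\le\frac{2(1+g)}{g}\,\epsilon .
\label{way}
\end{equation}
The action can respond differently to the two beliefs only if the evaluation sometimes reverses them. The bound holds for all payoffs and all deliberation times.

We will need it in terms of Bloch vectors. Tracing out $a$ gives a channel $r\mapsto r'=Mr+\tau$ with $\|M\|\le1$. By (\ref{eps}),
\begin{equation}
\z\cdot\tau=0,\qquad \z\cdot M\z=1-2\epsilon^2.
\end{equation}
Define two nonnegative quadratic forms,
\begin{equation}
\ell(v)=|v|^2-|Mv|^2,\qquad q(v)=\ell(v)+|v-Mv|^2=2v\cdot(v-Mv),
\end{equation}
and put $L=4+2/g$. By (\ref{eps}) and (\ref{way}), the distance from $U$ to $I\otimes(U_{00}+U_{11})/2$ is at most $L\epsilon/2$. For a unit vector $v$, let $\sigma=(v_xX+v_yY+v_zZ)\otimes I$. The commutator $C=[\sigma,U]$ then has norm at most $L\epsilon$. The expectation of
\[
C^\dagger C=2-U^\dagger\sigma U\sigma-\sigma U^\dagger\sigma U
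\]
in the state $(I/2)\otimes|0\rangle\langle0|$ is $2-2v\cdot Mv$. We conclude that
\begin{equation}
q(v)\le L^2\epsilon^2|v|^2\quad\text{for all }v,\qquad q(\z)=4\epsilon^2.
\label{q}
\end{equation}
In particular $\|I-M\|\le L\epsilon$ and $\ell(v)\le L^2\epsilon^2|v|^2$.

\section{The Dynamical QZE with Cognitive Dissonance}

The thought experiment is that of \cite{Rossi}, with $N$ rounds. In round $n$ the participant receives the evidence $E_n$ and then makes an evaluation $U_n$ with a new action subsystem. The global state after $n$ rounds is
\begin{equation}
U_nE_n\cdots U_1E_1\,|0\rangle|0\cdots0\rangle .
\label{state}
\end{equation}
A \emph{protocol} is a choice of $(\mu_0,\mu_1,t)$ for each round. It may depend on $N$, $\gamma$ and $B$, but not on the actual strengths $B_n$. It is \emph{repeated} if all rounds have the same parameters, and \emph{varied} if there is no such restriction.

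For a given protocol and class of evidence, let $F$ be the largest probability of ``guilty''. The maximum is taken over all evidence in the class, and over the $2N$ moments at which a piece of evidence or an evaluation has just ended. A small $F$ means that the opinion is retained whenever the judgment is requested. Maximizing over the evidence also excludes protocols that merely compensate a known piece of evidence with an opposite rotation.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $\gamma>0$ and $0<B\le\pi/2$, and let $\alpha$ be given by the following table.}
\begin{center}
\begin{tabular}{l|cc}
 & \ steady evidence\ \ & \ irregular evidence\\ \hline
repeated protocols\ \ & $1/2$ & $0$\\
varied protocols & $1$ & $1/2$
\end{tabular}
\end{center}
\emph{In each of the four cases, every protocol with $N\ge1$ rounds satisfies}
\begin{equation}
F\ge\min\left\{F_*,\ \frac{B}{160\,L\,N^{\alpha}}\right\},\qquad F_*=\frac{\min\{B^2,L^{-2}\}}{1600}.
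\label{main}
\end{equation}
\emph{In each case there are protocols with $F=O(N^{-\alpha})$ whose payoffs and deliberation times remain bounded as $N\to\infty$. The optimal $F$ is therefore of order exactly $N^{-\alpha}$.}
\medskip

Subsection A deals with the protocol suggested in \cite{Rossi}. Subsections B and C prove the three nontrivial upper bounds, and subsection D proves (\ref{main}). The constants in $O(\cdot)$ may depend on $\gamma$, $B$ and the chosen payoffs, but not on $N$ or on the $B_n$. In the upper bounds we may assume that $N$ is large.

We use three elementary estimates.

(i) If the initial vector and the unitary factors in (\ref{state}) are changed by amounts $\xi_j$ in norm, then $\sqrt P$ changes by at most $\sum_j\xi_j$. This holds because $\sqrt P$ is the norm of a projection of the global state.

(ii) If the channels acting on $b$ are changed by amounts $\xi_j$, measured in trace norm on density matrices, then $P$ changes by at most $\sum_j\xi_j$. This holds because channels contract the trace distance.

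(iii) Let $W\in SU(2)$ satisfy $W=\e^{-i\varphi Z/2}+O(1/N)$, where $\varphi\to0$ and $N|\varphi|\to\infty$. Let $v$ be the unit axis of the rotation $W$. All powers of $W$ share this axis, so for every integer $j$
\begin{equation}
|\langle1|W^j|0\rangle|\le\sqrt{v_x^2+v_y^2}\le\frac{\sqrt{v_x^2+v_y^2}}{|v_z|}
=\frac{|W_{10}|}{|\operatorname{Im}W_{00}|}=O\!\left(\frac1{N|\varphi|}\right).
\label{kick}
\end{equation}

\subsection{Dynamics with a fixed evaluation}

Let $P=\sin^2\phi$ and $P'$ be the probabilities of ``guilty'' just before and just after an evaluation, and write $\epsilon=\sin\theta$, with $\phi,\theta\in[0,\pi/2]$. After the evaluation, the ``guilty'' component of the global state is a sum of two vectors. Their norms are $\sin\theta\cos\phi$ and $\cos\theta\sin\phi$, because the blocks $U_{kl}$ are multiples of unitaries. Hence $\sqrt{P'}\ge|\sin(\theta-\phi)|$. Since $\sin\theta\le|\sin(\theta-\phi)|+\sin\phi$, we get
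\begin{equation}
\epsilon\le\sqrt P+\sqrt{P'} .
\label{step}
\end{equation}

Now repeat one evaluation whose parameters do not depend on $N$. Let $P^{(N)}$ be the probability of ``guilty'' in the final judgment when all $B_n=B/N$.

If $\epsilon=0$, then (\ref{way}) gives $U=I\otimes U_{00}$. The evaluation has no effect on the belief, and $P^{(N)}=\sin^2B$.

If $\epsilon>0$, apply (\ref{step}) to the last evaluation of the experiment with $N+1$ rounds. By (i), the value of $\sqrt P$ just before it lies within $2B/(N+1)$ of $\sqrt{P^{(N)}}$. Therefore
\begin{equation}
\sqrt{P^{(N)}}+\sqrt{P^{(N+1)}}\ge\epsilon-\frac{2B}{N+1},\qquad
\limsup_{N\to\infty}P^{(N)}\ge\frac{\epsilon^2}{4}.
\end{equation}

In neither case does $P^{(N)}$ tend to zero. \emph{For $\gamma>0$, no fixed evaluation freezes the opinion, even if only the final judgment is considered.} The slowdown by one evaluation found in \cite{Rossi} is compatible with this, but the assumption $\gamma=0$ is essential if plain repetition is to give the QZE.

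\subsection{Dynamics with two alternating evaluations}

Write $H=H_d-gX\otimes I$, where $H_d$ is the block diagonal part of (\ref{H}). Put $V(h)=\e^{ighX/2}$, acting on $b$. The symmetric splitting formula, which follows by expanding both sides to second order, gives
\begin{equation}
\e^{-ihH}=V(h)Q(h)V(h),\qquad Q(h)=\e^{-ihH_d}+O(h^3),
\label{split}
\end{equation}
where $Q(h)$ is unitary and analytic in $h$.

Let the odd evaluations have duration $h$ and the even ones duration $T-h$, where $T$ is a revival time for the payoffs of the even evaluations. By (\ref{rev}) they have the form (\ref{split}) with $h$ and $-h$, respectively. The operator $V$ does not depend on the payoffs, commutes with the evidence, and satisfies $V(h)V(-h)=I$. Thus all factors $V$ in (\ref{state}) cancel, except the first and the last. By (i), replacing every evaluation by its factor $Q$ changes $\sqrt P$ by only $O(h)$, at every stage. We call the result the $Q$-process.

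The channel $\mathcal D_h$ induced on $b$ by $\e^{-ihH_d}$ preserves the diagonal of the density matrix $\rho$. It multiplies $\rho_{10}$ by the overlap
\begin{equation}
\chi(h)=\langle0|\e^{ihA_0}\e^{-ihA_1}|0\rangle .
\end{equation}
The matrices $A_k$ are real, so $\chi(-h)=\overline{\chi(h)}$. Also, $1-|\chi|^2$ is the squared modulus of the determinant formed by the two unit vectors $\e^{-ihA_k}|0\rangle$. That determinant is $ih(s_0-s_1)+O(h^2)$. Hence
\begin{equation}
1-|\chi(h)|^2=\left|(s_0-s_1)h+O(h^2)\right|^2,\qquad
\arg\chi(h)=(c_0-c_1-2g)h+O(h^2).
\label{chi}
\end{equation}

\medskip
\noindent\emph{Irregular evidence.} Use the same payoffs in all rounds, with $|\mu_0|\ne|\mu_1|$ and with a revival. Such payoffs exist by the density shown in section III. Take
\begin{equation}
h=N^{-1/4}.
\end{equation}
Let $\mathcal Q_h$ be the channel induced by $Q(h)$. By analyticity, $\mathcal Q_{\pm h}=\mathcal D_{\pm h}\pm h^3\mathcal A+O(h^4)$ for a fixed linear map $\mathcal A$. Since $\mathcal D_{\pm h}$ differs from the identity by $O(h)$, the cubic terms cancel in a pair:
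\begin{equation}
\mathcal Q_{-h}\mathcal Q_h=\mathcal D_{-h}\mathcal D_h+O(h^4).
\end{equation}
We have $h^4=1/N$, and each piece of evidence is within $O(1/N)$ of the identity. The channel $\Pi$ of an odd round followed by an even round of the $Q$-process therefore satisfies
\begin{equation}
\Pi=\mathcal D_{-h}\mathcal D_h+O(1/N).
\label{pair}
\end{equation}
The map $\mathcal D_{-h}\mathcal D_h$ multiplies $\rho_{10}$ by $|\chi(h)|^2$. Across one pair of rounds we thus have
\begin{equation}
|\rho_{10}'|\le|\chi(h)|^2\,|\rho_{10}|+O(1/N).
\end{equation}
Initially $\rho_{10}=0$. As $s_0\neq s_1$, equation (\ref{chi}) shows that $1-|\chi|^2$ is of order $h^2$. Summing the geometric series gives, after any number of pairs,
\begin{equation}
|\rho_{10}|=O\!\left(\frac1{Nh^2}\right)=O(N^{-1/2}).
\label{coh}
\end{equation}

Next write $\rho=(1-P)|0\rangle\langle0|+P|1\rangle\langle1|+\rho_{\rm off}$, and consider the contribution of each term to $P'=\langle1|\Pi(\rho)|1\rangle$. The operators $\e^{\mp ihH_d}$ never reverse a belief. By (i) and (\ref{split}), the first term therefore contributes $O((h^3+1/N)^2)=O(N^{-3/2})$. The second contributes at most $P$. By (\ref{pair}) and (\ref{coh}), the third contributes $O(|\rho_{10}|/N)=O(N^{-3/2})$. Thus
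\begin{equation}
P'\le P+O(N^{-3/2}).
\end{equation}
There are at most $N/2$ pairs, so $P=O(N^{-1/2})$ at the end of each. Stopping inside a pair and restoring the factors $V$ change $\sqrt P$ by $O(h)$. We conclude that
\begin{equation}
F=O(N^{-1/2})\qquad\text{(varied protocol, irregular evidence).}
\end{equation}

The phases of $\chi$ cancel in each pair, so this protocol freezes the opinion by decoherence. It realizes the mechanism proposed in \cite{Rossi} for every $\gamma>0$. The proof is unchanged if each $Q(\pm h)$ is replaced by a unitary within $O(1/N)$ of it. Timing errors of that size are thus harmless. For the same reason the approximate revival of section III suffices. Hence \emph{any} payoffs with $|\mu_0|\neq|\mu_1|$ give this rate, if deliberation times $O(N)$ are allowed.

\medskip
\noindent\emph{Steady evidence.} Use the payoffs $(1,-1)$ with duration $h$ in the odd rounds, and the payoffs $(\mu_*,\mu_*)$ with duration $T_*-h$ in the even rounds. Take
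\begin{equation}
h=N^{-1/2}.
\end{equation}
Pass to the $Q$-process, and then replace each $Q(\pm h)$ by the corresponding $\e^{\mp ihH_d}$. By (i), this changes $\sqrt P$ by $O(h+Nh^3)=O(N^{-1/2})$.

Both evaluations have $s_0=s_1$, so (\ref{chi}) gives $|\chi|=1-O(h^4)$. By (ii), replacing each $\chi$ by $\chi/|\chi|$ changes $P$ by $O(Nh^4)=O(1/N)$. The evaluations have now become rotations about $\z$, by the angles
\[
(\sqrt2-2g)h+O(h^2)\qquad\text{and}\qquad 2gh+O(h^2).
\]
For steady evidence all pairs of rounds act by the same unitary $W=\e^{-i\varphi Z/2}+O(1/N)$, with $\varphi=\sqrt2\,h+O(h^2)$. By (\ref{kick}), $\sqrt P=O(N^{-1/2})$ after any number of pairs. An incomplete pair adds $O(1/N)$ to $\sqrt P$. Collecting the errors, we obtain
\begin{equation}
F=O(N^{-1})\qquad\text{(varied protocol, steady evidence).}
\end{equation}

\subsection{Dynamics with one tuned evaluation}

In a repeated protocol there is no second evaluation to undo the rotation about the $x$ axis. We remove it within a single evaluation. Take equal payoffs $\mu$ close to $\mu_*$. By (\ref{H2}), the Hermitian operator $G=H+gHK$ is an odd polynomial in $H$:
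\begin{equation}
G=\zeta(H),\qquad\zeta(\lambda)=\tfrac12\lambda\,(3+\gamma^2-\lambda^2).
\end{equation}
Let $\langle\cdot\rangle_a$ denote the expectation in the action state $|0\rangle$, which is an operator on $b$. Multiplying the blocks gives $\langle H\rangle_a=c-gZ-gX$ and $\langle HK\rangle_a=-2gc+c^2Z+X$. The terms in $X$ cancel in $G$:
\begin{equation}
\langle G\rangle_a=c(1-2g^2)-gs^2Z .
\label{G}
\end{equation}

To realize $\e^{-ihG}$ as an evaluation, we solve the two equations
\begin{equation}
\lambda_\pm(\mu)\,t=\lambda_\pm(\mu_*)\,T_*+h\,\zeta(\lambda_\pm(\mu))
\end{equation}
for $(t,\mu)$. At $h=0$ they are solved by $(T_*,\mu_*)$. The Jacobian determinant there is $T_*(\lambda_+\,d\lambda_-/d\mu-\lambda_-\,d\lambda_+/d\mu)$, which is nonzero by (\ref{mono}). The implicit function theorem gives a solution within $O(h)$ of $(T_*,\mu_*)$ for all small $h$. Since $\lambda_\pm(\mu_*)T_*\in2\pi\mathbb Z$ and $\zeta$ is odd, this evaluation is exactly $U=\e^{-ihG}$.

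Its channel is $\rho\mapsto\rho-ih[\langle G\rangle_a,\rho]+O(h^2)$. By (\ref{G}), this is within $O(h^2)$ of conjugation by $\e^{ihgs^2Z}$. For steady evidence, (ii) and (\ref{kick}) give
\begin{equation}
F=O(Nh^2)+O\!\left(\frac1{N^2h^2}\right),
\end{equation}
provided that $h\to0$ and $Nh\to\infty$. The choice $h=N^{-3/4}$ yields
\begin{equation}
F=O(N^{-1/2})\qquad\text{(repeated protocol, steady evidence).}
\end{equation}

\subsection{Dynamics with arbitrary evaluations}

It remains to prove (\ref{main}). Fix a protocol and a class of evidence. We may assume $F\le F_*$. Put $\delta=2\sqrt F$. Since $L>4$, we have
\begin{equation}
\delta\le B/20,\qquad L\delta\le1/20,\qquad\delta\le1/80.
\label{small}
\end{equation}
For all admissible evidence, the Bloch vector stays in the convex set
\[
\mathcal C=\{r:\ |r|\le1,\ r\cdot\z\ge1-\delta^2/2\}.
\]
Every $r\in\mathcal C$ satisfies $|r-\z|^2+(1-|r|^2)=2-2r\cdot\z\le\delta^2$.

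From now on $\epsilon$ denotes the largest of the values $\epsilon_n$ of the $N$ evaluations, and $\eta=L\epsilon\delta$. By (\ref{step}),
\begin{equation}
\epsilon\le\delta .
\label{weak1}
\end{equation}
The evaluations must therefore be weak. We will show that repeated evaluations must be weaker still, and that evaluations which are too weak cannot resist the evidence.

\medskip
\noindent\emph{Loss of purity.} For one evaluation $r'=Mr+\tau$, define
\begin{equation}
\Lambda(r)=|r|^2-|r'|^2=\ell(r)-2\tau\cdot Mr-|\tau|^2=\ell(r)+|\tau|^2-2\tau\cdot r' .
\label{loss}
\end{equation}
This is a convex quadratic function of $r$. The evidence preserves $|r|$, so along any run of the experiment the values of $\Lambda$ add up to $1-|r_N|^2\le\delta^2$. The channel need not be unital, so we need two further estimates. Whenever $r,r'\in\mathcal C$,
\begin{equation}
\ell(r)+2|\tau|^2\le2\Lambda(r)+25\eta^2,\qquad\Lambda(r)\ge-\tfrac{25}2\,\delta^2\eta^2 .
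\label{pur}
\end{equation}

To prove them, note that the channel maps both vectors $\pm v/|v|$ into the unit ball. Hence, for all $v$,
\begin{equation}
\ell(v)\ge2|v|\,|\tau\cdot Mv|+|v|^2|\tau|^2 .
\label{pos}
\end{equation}
Let $d=M^T\tau$, and choose a unit vector $e$ parallel to $d$ with $e\cdot r\ge0$. For $v=r+ye$ with $y>0$ we have $|v|\ge|r|$ and $|d\cdot v|\ge y|d|$. Since $\sqrt\ell$ is a seminorm, (\ref{q}) and (\ref{pos}) give
\[
2y\,|r|\,|d|\le\left(\sqrt{\ell(r)}+yL\epsilon\right)^2 .
\]
Dividing by $y$ and taking the infimum gives $|r|\,|d|\le2L\epsilon\sqrt{\ell(r)}$. Here $|r|\ge0.99$ and $|d|\ge(1-L\epsilon)|\tau|\ge0.95|\tau|$, so $|\tau|\le\frac52L\epsilon\sqrt{\ell(r)}$. Because $\tau\cdot\z=0$ and $|r'-\z|\le\delta$,
\[
2\tau\cdot r'\le2\delta|\tau|\le5\eta\sqrt{\ell(r)}\le\tfrac12\ell(r)+\tfrac{25}2\eta^2 .
\]
Substitution in (\ref{loss}) proves the first estimate. For the second, use (\ref{pos}) with $v=r$, and then the first estimate:
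\[
|r|\Lambda(r)\ge-(1-|r|)\left(\ell(r)+|r|\,|\tau|^2\right)\ge-(1-|r|)\left(2\Lambda(r)+25\eta^2\right).
\]
Thus $(2-|r|)\Lambda(r)\ge-25(1-|r|)\eta^2$, and $1-|r|\le\delta^2/2$ completes the proof of (\ref{pur}).

\medskip
\noindent\emph{Repeated protocols.} Let $u_n$ be the Bloch vector after $n$ rounds when all $B_n=0$. This evidence belongs to both classes. Suppose that the protocol is repeated, and let $\bar u=N^{-1}\sum_{n=0}^{N-1}u_n$. Both $\bar u$ and its image $\bar u'=\bar u+(u_N-\z)/N$ lie in $\mathcal C$. Convexity gives $\Lambda(\bar u)\le\delta^2/N$, and we also have $|\bar u-M\bar u|\le\delta/N+|\tau|$. By (\ref{pur}),
\[
q(\bar u)\le\ell(\bar u)+2|\tau|^2+\frac{2\delta^2}{N^2}\le\frac{4\delta^2}N+25\eta^2 .
\]
Now apply the triangle inequality to the seminorm $\sqrt q$, and use (\ref{q}):
\[
2\epsilon=\sqrt{q(\z)}\le\sqrt{q(\bar u)}+\sqrt{q(\z-\bar u)}\le\frac{2\delta}{\sqrt N}+6\eta .
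\]
By (\ref{small}), $6\eta\le0.3\,\epsilon$. Every repeated protocol therefore satisfies
\begin{equation}
\epsilon\le\frac{2\delta}{\sqrt N}.
\label{weak2}
\end{equation}

\medskip
\noindent\emph{Steady evidence.} Return to a general protocol. Let $r_n$ be the Bloch vector after $n$ rounds with admissible evidence $B_n\in\{0,B/N\}$. Define
\[
\Delta_n=r_n-u_n,\qquad w_n=R_nr_{n-1}-u_{n-1},\qquad f_n=(R_n-I)r_{n-1}.
\]
Then $\Delta_0=0$ and
\begin{equation}
w_n=\Delta_{n-1}+f_n,\qquad\Delta_n=M_nw_n,\qquad|\Delta_n|\le2\delta,\qquad|w_n|\le2\delta .
\label{diff}
\end{equation}
Let $R$ be the rotation for the strength $B/N$, and put $f=(R-I)\z$. Then $|f|=\|R-I\|=2\sin(B/N)\ge B/N$. If $B_n=B/N$ we have $|f_n-f|\le\delta|f|$, and if $B_n=0$ we have $f_n=0$.

Take all $B_n=B/N$. Summing (\ref{diff}) gives $\Delta_N=\sum_nf_n+\sum_n(M_n-I)w_n$. Since $\|M_n-I\|\le L\epsilon$, it follows that $B(1-\delta)\le2\delta+2N\eta$. With (\ref{small}) we find
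\begin{equation}
L\epsilon\delta\ge\frac B{3N}.
\label{strong1}
\end{equation}

\medskip
\noindent\emph{Irregular evidence.} We now choose evidence that follows the rotations produced by the evaluations. Take polar decompositions $M_n=O_nS_n$, with $O_n$ orthogonal and $0\le S_n\le I$. Put $\Omega_n=O_n\cdots O_1$ and $\Omega_0=I$. From (\ref{diff}) we have $\Omega_n^T\Delta_n=\Omega_{n-1}^TS_nw_n$, and therefore
\begin{equation}
\Omega_N^T\Delta_N=\sum_n\Omega_{n-1}^Tf_n-\sum_n\Omega_{n-1}^T(I-S_n)w_n .
\label{frame}
\end{equation}

For any vector $v$, the mean of $\max\{e\cdot v,0\}$ over unit vectors $e$ is $|v|/4$. So there is a unit vector $e$, depending only on the protocol, with
\[
\sum_n\max\{e\cdot\Omega_{n-1}^Tf,\,0\}\ge N|f|/4 .
\]
Set $B_n=B/N$ when $e\cdot\Omega_{n-1}^Tf>0$, and $B_n=0$ otherwise. The first sum in (\ref{frame}) then has norm at least $B(1/4-\delta)$.

To bound the second sum, let $m_n$ be the midpoint of $R_nr_{n-1}$ and $u_{n-1}$. This point and its image under the $n$th evaluation lie in $\mathcal C$. The quadratic part of $\Lambda_n$ is $\ell_n$, so
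\[
\ell_n(w_n)=2\Lambda_n(R_nr_{n-1})+2\Lambda_n(u_{n-1})-4\Lambda_n(m_n).
\]
Sum over $n$ and apply the second estimate of (\ref{pur}) to $m_n$. With $x=\eta\sqrt N$, this gives
\[
\sum_n\ell_n(w_n)\le\delta^2(4+50x^2).
\]
The matrix of the form $\ell_n$ is $I-S_n^2$, and $0\le I-S_n\le I-S_n^2\le L^2\epsilon^2I$. These matrices commute, so $|(I-S_n)w|\le L\epsilon\sqrt{\ell_n(w)}$. By the Cauchy-Schwarz inequality, the second sum in (\ref{frame}) has norm at most $x\sqrt{4+50x^2}$. Consequently
\begin{equation}
x\sqrt{4+50x^2}\ge B\left(\tfrac14-\delta\right)-2\delta\ge0.13\,B .
\label{x}
\end{equation}
If $x<B/20\le\pi/40$, the left side is smaller than $0.11\,B$. Hence $x\ge B/20$, that is,
\begin{equation}
L\epsilon\delta\ge\frac B{20\sqrt N}.
\label{strong2}
\end{equation}

Finally, insert (\ref{weak2}) or (\ref{weak1}) into (\ref{strong1}) and (\ref{strong2}), and recall that $\delta^2=4F$. Under the assumption $F\le F_*$, we obtain the following lower bounds on $F$.
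\begin{center}
\begin{tabular}{l|cc}
 & \ steady evidence\ \ & \ irregular evidence\\ \hline
repeated protocols\ \ & $B/(24L\sqrt N)$ & $B/(160L)$\\
varied protocols & $B/(12LN)$ & $B/(80L\sqrt N)$
\end{tabular}
\end{center}
They imply (\ref{main}), and the theorem is proved.

The argument also shows that entanglement is needed against irregular evidence. If every evaluation acts unitarily on the belief, then $S_n=I$ and the second sum in (\ref{frame}) vanishes. The left side of (\ref{x}) can then be replaced by zero, which is a contradiction. Such a protocol has $F>F_*$ for every $N$.

\medskip

In conclusion, the dynamical QZE exists in the BAE model for every strength of cognitive dissonance, but it cannot be obtained by repeating a fixed evaluation. One evaluation tuned to $N$ freezes the opinion against steady evidence, at the optimal rate $N^{-1/2}$, and cannot freeze it against irregular evidence. Two alternating evaluations give the rates $N^{-1}$ and $N^{-1/2}$, and no longer sequence improves these exponents. We have not optimized the constants. These are statements about the model, and testing them would require accurate control of deliberation times.

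\begin{thebibliography}{99}

\bibitem{mis} B. Misra and E. C. G. Sudarshan, J. Math. Phys. 18, 756 (1977).

\bibitem{Itano} W. M. Itano, D. J. Heinzen, J. J. Bollinger, and D. J. Wineland, Phys. Rev. A 41, 2295 (1990).

\bibitem{Bal} L. E. Ballentine, Phys. Rev. A 43, 5165 (1991).

\bibitem{Pas} S. Pascazio and M. Namiki, Phys. Rev. A 50, 4582 (1994).

\bibitem{Per} A. Peres and A. Ron, Phys. Rev. A 42, 5720 (1990).

\bibitem{Bur} D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, ``Quantum Zeno dynamics from general quantum operations,'' Quantum 4, 289 (2020).

\bibitem{MW} T. M\"obus and M. M. Wolf, ``Quantum Zeno effect generalized,'' arXiv:1901.09393.

\bibitem{MR} T. M\"obus and C. Rouz\'e, ``Optimal convergence rate in the quantum Zeno effect for open quantum systems in infinite dimensions,'' arXiv:2111.13911.

\bibitem{Sal} R. Salzmann, ``Quantitative quantum Zeno and strong damping limits in strong topology,'' arXiv:2409.06469.

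\bibitem{Dom} J. M. Dominy, G. A. Paz-Silva, A. T. Rezakhani, and D. A. Lidar, J. Phys. A 46, 075306 (2013).

\bibitem{Chen} Y.-X. Chen, Y.-D. Jin, and W.-L. Ma, ``Quantum Zeno and anti-Zeno responses: universal spectral criterion for measurement-induced decay,'' arXiv:2608.20702.

\bibitem{Rus} J. Ruseckas and B. Kaulakys, ``Real measurements and quantum Zeno effect,'' arXiv:quant-ph/0105138.

\bibitem{Lay} D. Layden, E. Mart\'{\i}n-Mart\'{\i}nez, and A. Kempf, ``Perfect Zeno-like effect through imperfect measurements at a finite frequency,'' arXiv:1410.3826.

\bibitem{zeno} J. M. Yearsley and E. M. Pothos, ``Zeno's paradox in decision-making,'' Proc. R. Soc. B 283, 20160291 (2016).

\bibitem{Rossi} R. Rossi Jr., ``The dynamical quantum Zeno effect in quantum decision theory,'' arXiv:2006.03620.

\bibitem{BAE} E. M. Pothos and J. R. Busemeyer, ``A quantum probability explanation for violations of `rational' decision theory,'' Proc. R. Soc. B 276, 2171 (2009).

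\bibitem{WAY} E. P. Wigner, Z. Phys. 133, 101 (1952); H. Araki and M. M. Yanase, Phys. Rev. 120, 622 (1960).

\bibitem{Oza} M. Ozawa, ``Conservation laws, uncertainty relations, and quantum limits of measurements,'' Phys. Rev. Lett. 88, 050402 (2002).

\bibitem{Moh} M. H. Mohammady, T. Miyadera, and L. Loveridge, ``Measurement disturbance and conservation laws in quantum mechanics,'' arXiv:2110.11705.

\bibitem{Boc} P. Bocchieri and A. Loinger, Phys. Rev. 107, 337 (1957).

\bibitem{Hahn} E. L. Hahn, Phys. Rev. 80, 580 (1950).

\bibitem{Str} G. Strang, SIAM J. Numer. Anal. 5, 506 (1968).

\bibitem{FLP} P. Facchi, D. A. Lidar, and S. Pascazio, ``Unification of dynamical decoupling and the quantum Zeno effect,'' Phys. Rev. A 69, 032314 (2004).

\end{thebibliography}
\end{document}
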